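# Which reaction coordinate does RAVE learn? The role of time delay and of reweighting at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** RAVE learns a reaction coordinate as the past–future information bottleneck (PIB) of a molecular trajectory. Wang and Tiwary [J. Chem. Phys. **152**, 144102 (2020)] argued that the PIB is independent of the time delay when the delay is small, and proposed a square-root weight for biased trajectories. In this work we determine the linear PIB rigorously for overdamped Langevin dynamics in a double well of any dimension at low temperature. (a) At small delays it maximizes an equilibrium entropy and can be nearly perpendicular to the slow mode. A plateau governed by the transition is reached once the delay exceeds $t_f\ln(t_s/t_f)$, where $t_f$ and $t_s$ are the fast and slow relaxation times. This threshold is optimal within a factor of two. Beyond it the PIB minimizes an explicit integral along the minimum energy path. (b) For a bias of any fixed number of $k_BT$, we find the limiting objective for all bounded, continuous endpoint weights. Static and square-root weights displace the plateau coordinate by an amount that survives at zero temperature, whereas unweighted data recover it exactly in that limit.

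## I. INTRODUCTION

Many enhanced sampling methods accelerate molecular dynamics (MD) by biasing a reaction coordinate (RC). In RAVE [2,3] this coordinate is learned. A linear encoder compresses the present configuration, and a flexible decoder predicts the configuration a time $\Delta t$ later. The most predictive encoder, called the past–future information bottleneck (PIB), is then biased in the next round of MD. Wang and Tiwary [1] examined two ingredients of this scheme. They argued from a master equation that any small $\Delta t>0$ gives the same PIB, and they derived a short-time correction for the effect of the bias on the propagator.

Much is now known about predictive coordinates. Unrestricted encoders select the leading eigenfunction of the transfer operator, both in a least-squares setting [4] and for the information bottleneck at strong compression [5]. The committor is the coordinate most informative about the transition-path ensemble [6]. Optimal coordinates at a given delay have variational characterizations [7–9]. For the state predictive bottleneck, a spectral argument suggests a delay between the fast and slow relaxation times [10], and time-lagged autoencoders are known to mix slow modes with high-variance modes [11]. Biased data can be treated with Girsanov path weights [12,13] or through the generator [14]. To our knowledge, none of these works determines which linear coordinate the PIB selects in a metastable system, or how it moves with the delay and the weights.

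We answer both questions at low temperature. Firstly, we show that the small-delay PIB need not describe the transition, and that even $t_f\ll\Delta t\ll t_s$ is insufficient. We locate the true plateau and compute the leading term of the objective on it. For longer delays we follow the PIB until it reaches the saddle direction of Berezhkovskii and Szabo [15]. Secondly, we carry out the same calculation for biased trajectories, which gives the exact asymptotic effect of the weights used in Refs. [1,3].

## II. THEORY

### A. RAVE and the information it discards

Write $\varepsilon=k_BT$ and $t=\Delta t$. We consider the stationary dynamics

$$dx=-\nabla(U+\varepsilon v)\,ds+\sqrt{2\varepsilon}\,d\mathcal W,\qquad x\in\mathbb R^d, \tag{1}$$

with generator $L$ and equilibrium density $\rho\propto e^{-U/\varepsilon-v}$. A constant diffusion tensor can be removed by a linear change of variables. The function $v$ is the bias in units of $k_BT$. It is smooth, independent of $\varepsilon$, and bounded together with its derivatives. Unbiased MD has $v=0$.

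Let $X$ and $Y$ be the configurations at times $0$ and $t$. As in Ref. [1], we take the decoder to be exact and set the compression penalty to zero. The PIB is then the encoder $\chi=a\cdot X$, $|a|=1$, that minimizes the discarded information

$$\Lambda(\chi)=I(X;Y)-I(\chi;Y)=I(X;Y\,|\,\chi). \tag{2}$$

We make three assumptions.

**(A1)** $U$ is smooth, $x\cdot\nabla U\ge c|x|^2$ for large $|x|$, and $\|\mathrm{Hess}\,U\|\le C(1+|\nabla U|)$.

**(A2)** $U$ has three critical points, all nondegenerate: minima $m_\pm$ with $U=0$, and an index-one saddle at the origin with $U=U^\ddagger$. The steepest descent paths $\gamma_\pm(s)$, with $\dot\gamma_\pm=-\nabla U(\gamma_\pm)$ and $s\in\mathbb R$, run from the saddle to $m_\pm$. Together they form the minimum energy path.

**(A3)** Let $\Omega_\pm$ be the part of $\{U<U^\ddagger\}$ that drains to $m_\pm$. Let $\mathcal C$ be the closed set of unit vectors $a$ with $\pm a\cdot x>0$ on $\Omega_\pm$. We assume that $\mathcal C$ has nonempty interior in the sphere, so that a linear coordinate can separate the wells.

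Constants $c,C>0$ are independent of $\varepsilon$ and $t$, and $\asymp$ means equality up to such constants. We write $\ell=\ln(1/\varepsilon)$, $\langle\cdot\rangle$ for the equilibrium average, $\|\cdot\|$ for the corresponding $L^2$ norm, and $h$ for differential entropy.

The eigenvalues $0<\lambda_1<\lambda_2\le\cdots$ of $-L$ satisfy

$$\lambda_1\asymp e^{-U^\ddagger/\varepsilon},\qquad \lambda_2\asymp1 . \tag{3}$$

For $v=0$ these are the Eyring–Kramers law and the harmonic approximation [16–18]. A bounded $v$ changes each eigenvalue by a bounded factor, by the min–max principle. We set $t_s=1/\lambda_1$ and $t_f=1/\lambda_2$.

### B. How the PIB depends on the delay

In this subsection $v=0$. The small-delay argument of Ref. [1] cancels a joint density of $\chi$ and the configuration from the two sides of its Eq. (6). One of these is a time-lagged density and the other is an equal-time density, so the cancellation is not valid. The actual behavior is as follows.

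**Theorem 1 (short delays).** *For all $\varepsilon,t>0$ and every unit vector $a$,*

$$0\le I(a\cdot X;Y)-h(a\cdot X)+\tfrac12\ln(4\pi e\varepsilon t)\le\tfrac t2\,\langle a^{T}\mathrm{Hess}\,U\,a\rangle . \tag{4}$$

*Proof.* Put $\Xi=a\cdot(Y-X)$. By reversibility, $I(a\cdot X;Y)=h(a\cdot X)-h(\Xi|X)$. Let $\mathcal D$ be the mean relative entropy of the law of $\Xi$ given $X$ with respect to $N(0,2\varepsilon t)$. The middle expression in Eq. (4) then equals

$$\mathcal D+\frac{2\varepsilon t-E\,\Xi^2}{4\varepsilon t}.$$

Let $M=\langle(a\cdot\nabla U)^2\rangle=\varepsilon\langle a^T\mathrm{Hess}\,U\,a\rangle$. Girsanov's theorem gives $0\le\mathcal D\le tM/4\varepsilon$. If $\chi_j$ are the coefficients of $a\cdot x$ in the eigenbasis of $L$, then

$$E\,\Xi^2=\sum_j2(1-e^{-\lambda_jt})\chi_j^2,\qquad\sum_j\lambda_j\chi_j^2=\varepsilon,\qquad\sum_j\lambda_j^2\chi_j^2=M .$$

Hence $0\le2\varepsilon t-E\,\Xi^2\le t^2M$. ∎

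So the PIB does settle as $t\to0$, but on the direction of largest equilibrium entropy. Section III B shows that this can be a fast mode.

We next consider delays in the window

$$t\ge(1+\delta)\,t_f\ln\frac{t_s}{t_f},\qquad \varepsilon\ln t\to\tau\in[0,U^\ddagger), \tag{5}$$

where $\delta>0$ is fixed and $\varepsilon\to0$. Let $F_a(\xi)=\min\{U(x):a\cdot x=\xi\}$ be the zero-temperature free energy along $a$, and define

$$G_{a,\tau}(x)=\max\{U(x),\tau\}-\max\{F_a(a\cdot x),\tau\}\ \ge 0, \tag{6}$$

$$J_\tau(a)=\sum_\pm\int_{-\infty}^{\infty}G_{a,\tau}(\gamma_\pm(s))\,ds . \tag{7}$$

The function $G$ is locally Lipschitz in $(x,a,\tau)$. For $a\in\mathcal C$ it vanishes at the three critical points, which the paths approach exponentially fast. Thus $J_\tau$ is finite and continuous on $\mathcal C$.

**Theorem 2 (long delays).** *Assume Eq. (5), and let $p_\pm$ be the populations of the two wells.*

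*(i) For every $a$ in the interior of $\mathcal C$,*

$$\Lambda(a\cdot X)=\frac{p_+p_-\lambda_1}{\varepsilon}\,\big[J_\tau(a)+o(1)\big]. \tag{8}$$

*(ii) Every limit point of PIB directions is, up to sign, a minimizer of $J_\tau$ on $\mathcal C$.*

*(iii) If the unstable eigenvector $a^\ddagger$ of the saddle Hessian is in the interior of $\mathcal C$, the minimizers of $J_\tau$ tend to $a^\ddagger$ as $\tau\uparrow U^\ddagger$.*

All subexponential delays in the window have $\tau=0$ and share the limiting objective $J_0$. This is the plateau. On it, the PIB is the direction for which the minimum energy path stays closest in energy to the constrained minima, with each point weighted by the time spent there. A longer delay $t=e^{\tau/\varepsilon}$ erases the part of the path below the energy $\tau$.

One small gradient step within a hyperplane gives, on bounded sets,

$$U(x)-F_a(a\cdot x)\ge c\,|\Pi_a\nabla U(x)|^2, \tag{9}$$

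where $\Pi_a$ projects orthogonally to $a$. So $J_\tau(a)$ can vanish only if the path above the energy $\tau$ is straight and parallel to $a$.

### C. Biased trajectories and their weights

With biased data, RAVE maximizes a weighted log-likelihood with weights $f(X)g(Y)$. This amounts to minimizing Eq. (2) under the law

$$P\propto f(x)\,g(y)\,\mathrm{Law}(X,Y).$$

We allow any continuous $f,g$ that are independent of $\varepsilon$ and bounded between positive constants. Three choices are of interest:

- no weights, $f=g=1$;
- the static weights of Ref. [3], $f=e^{v}$ and $g=1$;
- the square-root weights of Ref. [1], $f=g=e^{v/2}$.

The corrected objective of Ref. [1] has two further terms that evaluate the decoder at the present configuration. In a continuous space these involve only the null set $a\cdot y=\chi$, where an unrestricted decoder can be changed at will. We therefore keep only the time-lagged term.

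**Theorem 3 (biased data).** *Theorem 2 holds for every bias $v$ and all weights $f,g$ as above. In it, $\lambda_1,\lambda_2,p_\pm$ now refer to the biased dynamics, and $J_\tau$ is replaced by*

$$J^{f,g}_\tau(a)=\frac1Z\sum_\pm g(m_\mp)\int_{-\infty}^\infty f(\gamma_\pm(s))\,G_{a,\tau}(\gamma_\pm(s))\,ds, \tag{10}$$

*where $Z=\sum_\pm p_\pm f(m_\pm)g(m_\pm)$. In particular, unweighted biased data have the same limiting objective $J_\tau$ as unbiased data.*

The physical reason is that the discarded information comes from configurations in transit. A bias of a few $k_BT$ changes how often transitions occur. To leading order it changes neither their route nor their speed, so weights that vary along the route distort an average that was already correct.

### D. Proof of Theorems 2 and 3

Theorem 2 is the case $v=0$, $f=g=1$ of Theorem 3. We introduce a committor, locate the configurations in transit, replace the propagator by a two-state model, and evaluate $\Lambda$ for that model.

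#### 1. A committor with soft boundaries

Following the idea of soft capacities [19], let $B_\pm$ be the balls of radius $\sqrt\varepsilon$ about $m_\pm$. They have probability at least $c$. Let $q$ minimize

$$\varepsilon\langle|\nabla q|^2\rangle+\langle1_{B_-}q^2\rangle+\langle1_{B_+}(1-q)^2\rangle ,$$

and call the minimum $k$. A trial function equal to $0$ near $m_-$ and $1$ near $m_+$ shows that $k\to0$. Write $q_+=q$ and $q_-=1-q$. The Euler–Lagrange equation and the maximum principle give $0<q<1$ and

$$Lq=1_{B_-}q_+-1_{B_+}q_-,\qquad k=\langle1_{B_-}q_+\rangle=\langle1_{B_+}q_-\rangle . \tag{11}$$

The last two identities follow by averaging the equation against $1$ and against $q$.

Near either minimum, Eq. (11) has bounded coefficients when lengths are measured in units of $\sqrt\varepsilon$. Harnack's inequality [20] therefore gives, for each fixed $R$,

$$q_\mp\le C_R\,k\quad\text{within }R\sqrt\varepsilon\text{ of }m_\pm . \tag{12}$$

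Hence $\|Lq\|\le Ck$ and $\mathrm{Var}\,q\ge c$.

Put $p_\pm=\langle q_\pm\rangle$. The bounds of Step 2 show that these agree with the well populations up to $o(1)$. Let $\psi$ be the normalized eigenfunction for $\lambda_1$, and write $q-p_+=A\psi+q_\perp$ with $q_\perp$ orthogonal to $1$ and $\psi$. Since $\lambda_2\ge c$, both $\|q_\perp\|^2$ and $\varepsilon\langle|\nabla q_\perp|^2\rangle$ are $O(k^2)$. Thus

$$A^2=\mathrm{Var}\,q+O(k^2),\qquad k=\lambda_1A^2+O(k^2). \tag{13}$$

In particular, $k\asymp e^{-U^\ddagger/\varepsilon}$.

#### 2. The configurations in transit

It is well known that reactive trajectories concentrate near the minimum energy path at low temperature [21]. We need a quantitative form of this fact.

Fix a smooth $\zeta\ge0$ that vanishes near the minima, is constant at infinity, equals $|x|^2$ near the origin, and is positive elsewhere on $\{U\ge U^\ddagger\}$. Put $\tilde U=U-\sigma\zeta$, with $\sigma>0$ so small that $\sigma|\nabla\zeta|\le|\nabla U|/2$. Then $\tilde U$ decreases along steepest descent for $U$.

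The set $\{\tilde U<U^\ddagger\}$ therefore splits into bounded, connected open sets $D_\pm$ that drain to $m_\pm$ and contain $\overline{\Omega}_\pm\setminus\{0\}$. On the remaining set $D_0$ we have $U\ge U^\ddagger+c|x|^2$, so

$$\rho\le Ck\,\varepsilon^{-d/2}e^{-c|x|^2/\varepsilon}\quad\text{on }D_0 . \tag{14}$$

Define $\mu=q\rho/k$ on $D_-\cup D_0$. We claim that

$$\int\mu\,dx\le C\ell,\qquad\int_{D_-}|\nabla U|^{1/2}\mu\,dx\le C,\qquad\mu\le\varepsilon^{-C}. \tag{15}$$

We also claim that

$$\int\varphi_\varepsilon\,\mu\,dx\ \to\ \int\varphi(\gamma_-(s))\,ds \tag{16}$$

whenever $\varphi_\varepsilon$, supported in a fixed ball, satisfies $|\varphi_\varepsilon|\le C\,\mathrm{dist}(x,\{m_-,0\})$ and converges uniformly on $D_-$ to a continuous $\varphi$. The same statements hold with the wells exchanged.

By Eq. (14), $D_0$ causes no difficulty in either claim. For $\phi\in C_c^2(D_-)$, Eq. (11) gives

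$$\int\mu\,L\phi\,dx=k^{-1}\langle1_{B_-}q\,\phi\rangle , \tag{17}$$

and the right side is an average of $\phi$ over $B_-$.

*Proof of Eq. (15).* Let $w>0$ be smooth on $[0,U^\ddagger]$ with $\varepsilon w'\le w/16$, and take $\phi=\int_{\tilde U}^{U^\ddagger}w$ on $D_-$. To make the support compact, first multiply $w$ by a nonincreasing cutoff that vanishes near $U^\ddagger$. This preserves the inequality, and the cutoff can be removed afterwards.

We have $L\phi=-wL\tilde U-\varepsilon w'|\nabla\tilde U|^2$, together with $-L\tilde U\ge\frac12|\nabla U|^2-C_0\varepsilon$ and $|\nabla\tilde U|\le2|\nabla U|$. Equation (17) thus yields

$$\int_{D_-}w(\tilde U)\Big(\tfrac14|\nabla U|^2-C_0\varepsilon\Big)\mu\,dx\le\int_0^{U^\ddagger}w(u)\,du . \tag{18}$$

Choose

$$w(u)=(u+16\varepsilon)^{-\theta}+(U^\ddagger-u+16\varepsilon)^{-\theta},\qquad\theta=1\ \text{or}\ \tfrac34 .$$

The right side of Eq. (18) is then $O(\ell)$ or $O(1)$, respectively.

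The part of $D_-$ where $|\nabla U|^2\le8C_0\varepsilon$ lies within $O(\sqrt\varepsilon)$ of $m_-$ or of the saddle. It has bounded $\mu$-mass, by Eq. (12) near $m_-$ and by $\mu\le\rho/k$ near the saddle. Since $\varepsilon w\le C$, it contributes at least $-C$ to Eq. (18).

On the rest of $D_-$, the factor multiplying $\mu$ is at least $c|\nabla U|^{2-2\theta}$, because $\min\{\tilde U,U^\ddagger-\tilde U\}\le C|\nabla U|^2$. This proves the two integral bounds.

Where $U\ge U^\ddagger-C\varepsilon$, the pointwise bound follows from $q\le1$. Around any other point of $D_-$, a ball of radius $\varepsilon$ lies in $D_-$. On this length scale Eq. (11) again has bounded coefficients, and $\rho$ varies by a bounded factor. Harnack's inequality gives $\mu\le C\varepsilon^{-d}\int\mu\,dx$.

*Proof of Eq. (16).* By Eq. (15), $\mu$ has locally bounded mass on $D_-\setminus\{m_-\}$. Let $\mu_0$ be any vague limit there. It is carried by $\{U\le U^\ddagger\}$, since $\mu\le\rho/k$. For $\phi\in C_c^2(D_-)$ constant near $m_-$, Eq. (17) becomes

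$$-\int\nabla U\cdot\nabla\phi\;d\mu_0=\phi(m_-).$$

Take $x_0\in D_-$ with $0<U(x_0)\le U^\ddagger$ and not on $\gamma_-$. Its backward orbit under the descent flow $\Phi_s$ does not tend to the saddle. It therefore reaches a level slightly above $U^\ddagger$ in finite time, without leaving $D_-$. The same holds for all nearby points.

For a smooth bump $\varphi\ge0$ near $x_0$, let $\phi(x)=\int_0^\infty\varphi(\Phi_sx)\,ds$, cut off between $U^\ddagger$ and that higher level. This $\phi$ is admissible and vanishes near $m_-$. On $\{U\le U^\ddagger\}$ it satisfies $\nabla U\cdot\nabla\phi=\varphi$. Hence $\int\varphi\,d\mu_0=0$, and $\mu_0$ is carried by $\gamma_-$.

Next take $\phi=\int_U^\infty w$ on $D_-$, with $w\in C_c^\infty(0,U^\ddagger)$. This gives

$$\int w(U)|\nabla U|^2d\mu_0=\int w(u)\,du .$$

Along the path $|dU|=|\nabla U|^2ds$, so $\mu_0=ds$.

Finally, balls of radius $R$ about $m_-$ and the saddle contribute $O(\sqrt R)$ to Eq. (16), by the second bound in Eq. (15). The rest of the boundary of $D_-$ lies above $U^\ddagger$, so its neighborhood has exponentially small mass. This proves Eq. (16).

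Equation (15) for both wells gives $\langle q_+q_-\rangle\le Ck\ell$. Equation (13) then shows that

$$A^2=p_+p_-+O(k\ell),\qquad k=[1+o(1)]\,p_+p_-\lambda_1 .$$

#### 3. Reduction to two hidden states

Let $r=e^{-\lambda_1t}$. The density of $(X,Y)$ with respect to $\rho\otimes\rho$ is

$$K=1+r\,\psi(x)\psi(y)+K_\perp,\qquad\|K_\perp\|^2\le e^{-2\lambda_2(t-1)}\,\mathrm{Tr}\,e^{2L}.$$

By (A1), $-L$ is unitarily equivalent to a Schrödinger operator $-\varepsilon\nabla^2+\mathcal V$ with $\mathcal V\ge|\nabla U|^2/8\varepsilon-C$. The Golden–Thompson–Symanzik inequality [22] gives

$$\mathrm{Tr}\,e^{2L}\le(8\pi\varepsilon)^{-d/2}\int e^{-2\mathcal V}dx\le C\varepsilon^{-d/2}.$$

In the window of Eq. (5), therefore, $\|K_\perp\|\le k$ for small $\varepsilon$.

We compare $K$ with a hidden Markov model of the type used in Ref. [23]:

$$K'=\sum_{j=\pm}\big[r\,q_j(x)+(1-r)p_j\big]\frac{q_j(y)}{p_j}=1+r\,\frac{(q(x)-p_+)(q(y)-p_+)}{p_+p_-}. \tag{19}$$

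Steps 1 and 2 give $\|K-K'\|\le Ck\ell$. Moreover, $1-r\le K'\le C$ and $1-r\asymp kt\ge ck/\varepsilon$.

Let $P'\propto f(x)g(y)K'\rho(x)\rho(y)$ be the weighted model law, and let $\Lambda'$ be Eq. (2) computed under $P'$. Because the weights are bounded above and below,

$$\mathcal X\equiv E_{P'}\Big(\frac{dP}{dP'}-1\Big)^2\le C\,\frac{k^2\ell^2}{kt}\le Ck\varepsilon\ell^2 .$$

Now let $\chi$ be any encoder, possibly nonlinear or random, and put $\Theta=\ln[P'(y|x)/P'(y|\chi)]$. Then $E_{P'}\Theta=\Lambda'$, and the bounds on $K'$ give $|\Theta|\le C/\varepsilon$. We use three estimates.

1. The quantity $\Lambda-E_P\Theta$ is the difference between the mean relative entropies of $P(y|x)$ from $P'(y|x)$ and of $P(y|\chi)$ from $P'(y|\chi)$. By the chain rule, each lies between $0$ and the relative entropy of $P$ from $P'$, which is at most $\mathcal X$.

2. By Cauchy–Schwarz, $|E_P\Theta-\Lambda'|\le(\mathcal X\,E_{P'}\Theta^2)^{1/2}$.

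3. For all real $u$, $u^2e^u\le(2+|u|)(ue^u-e^u+1)$. Setting $u=\Theta$ and integrating against $P'(x,\chi)P'(y|\chi)$ gives $E_{P'}\Theta^2\le C\Lambda'/\varepsilon$.

Together they give, uniformly over all encoders,

$$|\Lambda-\Lambda'|\le Ck\varepsilon\ell^2+C\ell\sqrt{k\Lambda'} . \tag{20}$$

It thus suffices to prove parts (i) and (ii) for $\Lambda'$. As a by-product, the nonlinear encoder $\chi=q$ has $\Lambda'=0$ and discards only $O(k\varepsilon\ell^2)$.

#### 4. The information discarded by a linear encoder

Let $S$ be the hidden index $j$ in Eq. (19). Let $\hat S=+$ if $Y\in D_+$, and $\hat S=-$ otherwise. Under $P'$, the variables $X\to S\to Y\to\hat S$ form a Markov chain, so

$$I(X;\hat S|\chi)\le\Lambda'\le I(X;S|\chi).$$

For either label, the joint law with $X$ has the form $f(x)n_j(x)\rho(x)/Z'$, where $n_j=\sum_iq_ic_{ij}$ and $Z'\to Z$. The coefficients are

$$c_{ij}=[r\delta_{ij}+(1-r)p_j]\frac{\langle gq_j\rangle}{p_j}\quad\text{for }S,\qquad c_{ij}=\Big\langle1_{\hat S=j}\,g\,\Big(1-r+\frac{rq_i}{p_i}\Big)\Big\rangle\quad\text{for }\hat S .$$

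Since $k\ell\ll kt\ll1$, both cases have $c_{jj}\to g(m_j)$ and $c_{+-}\asymp c_{-+}\asymp kt$. We use only these properties, so one calculation covers both bounds.

Let a bar denote the conditional mean given $\chi=a\cdot x$ under $f\rho$. Put $\mathrm{Ent}(n)=\int fn\ln(n/\bar n)\,\rho\,dx$. Then

$$Z'\,I(X;\text{label}\,|\,\chi)=\mathrm{Ent}(n_+)+\mathrm{Ent}(n_-)-\mathrm{Ent}(n_++n_-), \tag{21}$$

and each hyperplane $a\cdot x=\xi$ contributes a nonnegative amount.

Restrict the integrals to a half-space $\mathcal H=\{a\cdot x<-\xi_0\}$ that does not meet $D_+$. For any constant $n_0>0$,

$$0\le\mathrm{Ent}(n)\le n_0^{-1}\int_{\mathcal H}f\,(n-n_0)^2\rho\,dx .$$

Both $n_-$ and $n_++n_-$ equal a constant of order one plus $O(q)$. Their terms in Eq. (21) are therefore $O(k\ell)$.

The remaining function is $n_+=(c_{++}-c_{-+})(q+b)$, with $b\asymp kt$. Since $0\le b\ln(1+q/b)\le q$, and likewise for $\bar q$,

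$$\mathrm{Ent}(q+b)=k\int_{\mathcal H}f\mu\,\big[\ln(1+q/b)-\ln(1+\bar q/b)\big]dx+O(k\ell).$$

Both logarithms are $O(1/\varepsilon)$. By Eq. (14), we may restrict the integral to a large fixed ball $\mathcal B$.

Let $\bar\mu$ be the marginal density of $f\mu$ along $\chi$. By Laplace's method, the marginal of $f\rho$ is $e^{-F_a/\varepsilon+O(\ell)}$, uniformly in $a$ and in bounded $\xi$. Hence

$$\ln\frac qb=\frac U\varepsilon-\ln t+\ln\mu+O(\ell),\qquad\ln\frac{\bar q}b=\frac{F_a}\varepsilon-\ln t+\ln\bar\mu+O(\ell).$$

By Eqs. (14) and (15), $\mu$ and $\bar\mu$ have mass $O(\ell)$ and are bounded by $\varepsilon^{-C}$. So $\int\mu|\ln\mu|$ and $\int\bar\mu|\ln\bar\mu|$ are $O(\ell^2)$ on bounded sets. Now apply

$$|\ln(1+e^{u+u'})-\max\{u,0\}|\le|u'|+\ln2 .$$

The contribution of $\mathcal H$ to Eq. (21) becomes

$$\frac k\varepsilon\Big\{[g(m_+)+o(1)]\int_{\mathcal H\cap\mathcal B}f\,G_{a,\varepsilon\ln t}\;\mu\,dx+O(\varepsilon\ell^2)\Big\}. \tag{22}$$

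*Part (i).* Let $a$ be interior to $\mathcal C$. Then $U\ge U^\ddagger$ on a thin cone $|a\cdot x|\le c|x|$.

A nonzero point of the hyperplane $a\cdot x=0$ with $U=U^\ddagger$ would be a local minimum, which (A2) excludes. The saddle Hessian is nondegenerate and nonnegative on the cone, so it is positive definite on the hyperplane. Thus $U\ge U^\ddagger+c|x|^2$ there.

For small $\sigma$ the hyperplane then separates $D_-$ from $D_+$, and we can take $\xi_0=0$. Equations (16) and (22), with their counterparts on the other side, give Eq. (8) with $J^{f,g}_\tau$.

*Part (ii).* Suppose first that $a_\varepsilon\to a\in\mathcal C$. As $\sigma\to0$, the set $D_+$ shrinks to $\overline\Omega_+$. So any fixed $\xi_0>0$ is admissible for $a_\varepsilon$ once $\sigma$ and $\varepsilon$ are small. Discard the nonnegative contribution of the slab $|\chi|\le\xi_0$, use the vague convergence from Step 2 in Eq. (22), and let $\xi_0\to0$. This gives

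$$\liminf\ \varepsilon\Lambda'/k\ge J^{f,g}_\tau(a).$$

Suppose next that $a_\varepsilon\to a$, with neither $a$ nor $-a$ in $\mathcal C$. The open intervals $a\cdot\Omega_\pm$ both have $0$ in their closure, so they must overlap. There are then small balls in $\Omega_+$ and $\Omega_-$ whose centers have the same value of $a\cdot x$, and on which $U\le U^\ddagger-c$.

By the pointwise bound in Eq. (15), the conditional probability of $\hat S=+$ tends to $1$ on one ball and to $0$ on the other. Apply Pinsker's inequality on the hyperplanes that meet both. This gives $\Lambda'\ge e^{-(U^\ddagger-c/2)/\varepsilon}$, so $\varepsilon\Lambda'/k\to\infty$.

The set $\mathcal C$ is cut out by a convex cone, so its interior is dense in it. Since $J_\tau^{f,g}$ is continuous, these lower bounds and part (i) imply part (ii).

*Part (iii).* Near the saddle, $\gamma_\pm=u\,a^\ddagger+O(u^2)$, with $ds\asymp|du/u|$ and $U^\ddagger-U\asymp u^2$. Note that

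$$G_{a,\tau}=\min\{U-F_a,\ \max(U-\tau,0)\}.$$

Only $|u|\le Cu_0$ contributes, where $u_0^2=U^\ddagger-\tau$. For $a=a^\ddagger$, Taylor expansion gives $U-F_a=O(|u|^3)$, so $J=O(u_0^3)$. For $a\in\mathcal C$ outside a fixed neighborhood of $a^\ddagger$, Eq. (9) gives $G\ge cu^2$ when $|u|\le cu_0$. Hence $J\ge cu_0^2$ for such $a$. ∎

## III. RESULTS

We now apply the theorems to a model that can be solved by hand. No simulations are involved.

### A. Model system

Let $W(x_1)=(x_1^2-1)^2$. Let $\eta$ be smooth and compactly supported, with $\eta(0)=0$ and $\eta'=W$ on $[-1,1]$. For a small bending parameter $\kappa$, define

$$U=W(x_1)+\frac{\kappa\eta'W'}{1+\kappa^2\eta'^2}\,z+\frac{z^2}{2},\qquad z=x_2-\kappa\eta(x_1). \tag{23}$$

Minimizing over $x_2$ leaves a function of $x_1$ with derivative $W'[1+O(\kappa^2)]$. So the only critical points are those at $x_1=0,\pm1$ on the curve $z=0$, and $U^\ddagger=1$. On that curve,

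$$\nabla U=\frac{W'}{1+\kappa^2\eta'^2}\,(1,\kappa\eta')$$

is tangent to it. The curve is therefore the exact minimum energy path.

At $\kappa=0$, the set $\mathcal C$ consists of the directions with $|a_2|\le a_1/2$. Assumptions (A1)–(A3) hold at $\kappa=0$ and persist for small $\kappa$.

### B. A straight valley: where the plateau begins

Take $\kappa=0$ and unbiased data. The slow coordinate is $x_1$, and $x_2$ is an independent harmonic mode with $t_f=1$. By Eq. (9), $a=(1,0)$ is the unique zero of $J_\tau$. So the PIB tends to $x_1$ throughout the window, which begins at $t\approx1/\varepsilon$.

*Short delays.* Conditioning on the sign of $X_1$ and using $W''(\pm1)=8$ gives, uniformly in $a$,

$$h(a\cdot X)\le\ln2+\tfrac12\ln\big[2\pi e\varepsilon(a_1^2/8+a_2^2)\big]+o(1).$$

For any fixed $a$ with $a_1\neq0$, the encoder asymptotically determines that sign. Hence

$$h(a\cdot X)\ge\ln2+\tfrac12\ln(2\pi e\varepsilon a_2^2)-o(1).$$

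Theorem 1 now forces $a_1^2\le Ct+o(1)$ for the PIB. At short delay and low temperature, the PIB is almost perpendicular to the slow coordinate.

*The threshold cannot be lowered by more than a factor of two.* Let $t=s_0/\varepsilon$ with $\frac14<s_0<\frac12$. Independence of the two modes gives

$$I(\chi;Y_1)\le I(\chi;Y)-I(\chi;Y_2)\le I(X_1;Y_1).$$

We can write $X_2$ as $e^{-t}Y_2$ plus an independent Gaussian. So $I(\chi;Y_2)$ is the entropy gained by adding a Gaussian of variance $a_2^2\varepsilon e^{-2t}$. De Bruijn's identity [24], together with the decrease of Fisher information $\mathcal F$ under convolution, yields

$$\tfrac12a_2^2\varepsilon e^{-2t}\mathcal F(\chi)\le I(\chi;Y_2)\le\tfrac12a_2^2\varepsilon e^{-2t}\mathcal F(a_1X_1)\le Ce^{-2t}\frac{a_2^2}{a_1^2}.$$

Now take the trial direction $a\propto(4,1)$. With $\phi(\chi)=\sin(\pi\chi/a_1)$, we have $\mathcal F(\chi)\ge\langle\phi'\rangle^2/\langle\phi^2\rangle\ge c/\varepsilon$.

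The difference $I(X_1;Y_1)-I(\chi;Y_1)$ is the loss of the random encoder $\chi$ for the one-dimensional well $W$. In that problem the harmonic approximation gives $\lambda_2\to4$, so Eq. (20) applies for $s_0>\frac14$. Since $a\in\mathcal C$, the sign of $\chi$ predicts $S$ with error probability at most $e^{-(1-o(1))/\varepsilon}$. By Fano's inequality, the loss is also at most $e^{-(1-o(1))/\varepsilon}$, which is $o(e^{-2t})$.

The trial direction thus achieves $I(\chi;Y)\ge I(X_1;Y_1)+ce^{-2t}$. Comparison with the upper bound shows that the PIB has $|a_2|\ge c$. It does not converge to $x_1$, although $t_f\ll t\ll t_s$. The factor $1+\delta$ in Eq. (5) therefore cannot be replaced by any constant below $\frac12$.

### C. A curved valley: the RC under different delays and weights

Now let $\kappa$ be small and nonzero. We take $\varepsilon\to0$ first and then $\kappa\to0$. For $a=(1,0)$ the calculation below gives $J=O(\kappa^2)$. Equation (9) then confines the minimizers to directions $a\propto(1,\kappa\alpha)$ with bounded $\alpha$.

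Consider the line of constant $\chi$ through a point of the path. Along it, $U$ has slope $\kappa W'(\eta'-\alpha)/(1+\kappa^2\eta'^2)$ at that point. Its curvature is $1+O(\kappa)$ on a bounded region that contains the minimum. Hence

$$U-F_a=\tfrac12\kappa^2W'^2(\eta'-\alpha)^2[1+O(\kappa)],\qquad ds=[1+O(\kappa^2)]\frac{|dx_1|}{|W'|}.$$

Take a bias equal to $v=v_0[1-W(x_1)]$ on $[-1,1]$, which raises the wells by $v_0\,k_BT$. Change variables to $u=W$ on each branch. Dominated convergence gives, uniformly for bounded $\alpha$,

$$\kappa^{-2}J_\tau^{f,g}\ \to\ \text{const}\times\int_\tau^1e^{-\omega u}(u-\alpha)^2\,du .$$

Here $\omega=0$, $v_0/2$ and $v_0$ for no weights, square-root weights and static weights, respectively. The optimal slope is

$$\alpha=\tau+\frac1\omega-\frac{1-\tau}{e^{\omega(1-\tau)}-1}, \tag{24}$$

which equals $(1+\tau)/2$ at $\omega=0$. Table I evaluates it for a bias of $3k_BT$.

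**TABLE I.** Slope $\alpha$ of the PIB from Eq. (24), for $v_0=3$. The saddle direction has $\alpha=1$.

| Data and weights | Plateau, $\tau=0$ | $\tau=1/2$ | $\tau\to1$ |
|---|---|---|---|
| Unbiased | 1/2 | 3/4 | 1 |
| Biased, no weights | 1/2 | 3/4 | 1 |
| Biased, square-root weights | 0.379 | 0.719 | 1 |
| Biased, static weights | 0.281 | 0.690 | 1 |

The plateau coordinate is the tangent of the path averaged over energy, and it differs from the saddle direction. Square-root weights remove about half of the error made by static weights, while omitting the weights removes all of it.

This does not conflict with the failure of unweighted data in the numerical example of Ref. [1]. There the bias made the slow and fast timescales comparable, which is outside the regime of Theorem 3.

## IV. CONCLUSION

We have determined how the linear PIB of a double well depends on the predictive time delay. At short delays it maximizes the equilibrium entropy of the coordinate. Beyond $t_f\ln(t_s/t_f)$ it reaches a plateau set by the whole minimum energy path. At exponentially long delays it moves toward the Berezhkovskii–Szabo direction, provided that direction separates the wells. In this long-delay regime, a bias that preserves the separation of timescales in the sense of Eq. (1) needs no reweighting. The standard weights introduce the distortion given by Eq. (10).

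The long-delay results are low-temperature limits for overdamped dynamics with two equally deep wells, an exact decoder and unlimited data. They cover a bias that is a fixed multiple of $k_BT$. For a bias $V$ comparable to the barrier, Theorem 2 still describes unweighted data if $U+V$ satisfies the assumptions, but exponentially large weights are not covered. The best constant in the threshold lies between $\frac12$ and $1$, and we have not determined it.
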